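\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{definition}[claim]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\CH}{\mathrm{CH}}

\begin{document}

\title[Martin's axiom and uncountable free sets]{Martin's axiom gives a set
mapping on the pairs of $\omega_2$ with no uncountable free set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin's axiom for $\aleph_1$ dense sets implies that some function
$F:[\omega_2]^2\to[\omega_2]^{<\omega}$ has no uncountable free set, and that
$\omega_2\times\omega_2$ is covered by countably many sets none of which
contains a product of two uncountable sets. Such an $F$ also exists if the
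continuum hypothesis fails and $\square_{\omega_1}$ holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ assign to each pair $u\in[\kappa]^2$ a finite subset of
$\kappa\setminus u$. We call $F$ a \emph{set mapping on $\kappa$}, and we call
$X\subseteq\kappa$ \emph{free} if $F(u)\cap X=\emptyset$ for all $u\in[X]^2$.
How large a free set must there be? For $\kappa=\omega_1$ there may be no free
triple \cite{Ku}, so the first interesting case is $\kappa=\omega_2$. There
Hajnal and M\'at\'e \cite{HM} found free sets of every finite size.
Erd\H{o}s and Hajnal \cite{EH} showed that a set mapping on $(2^{\aleph_0})^+$
has an uncountable free set. Thus $\CH$ implies:
\begin{equation}\tag{$*$}
\text{every set mapping on $\omega_2$ has an uncountable free set.}
\end{equation}
Counterexamples to $(*)$ can be added by forcing \cite{HM}, and Komj\'ath and
Shelah \cite{KSh} forced one with no infinite free set. The latter property is
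absolute, so the failure of $(*)$ is consistent with Martin's axiom. See also
Abraham \cite{Ab} on free sets and Martin's axiom.

These results leave open whether $(*)$ can hold under $\MA+\neg\CH$, or under
a stronger forcing axiom. We show that it cannot. The main obstacle is Chang's
conjecture, which follows from Martin's Maximum. Todorcevic \cite{To91} proved
that Chang's conjecture is equivalent to the following statement: in every ccc
extension, each $c:\omega_2\times\omega_2\to\omega$ is constant on a product
of two infinite sets. So if Chang's conjecture fails, a ccc forcing adds a
colouring with no such product, while if it holds there is no such colouring to
work with. The theorem below makes no assumption about Chang's conjecture.

\begin{thm}
{\rm (A)} Assume $\MA_{\aleph_1}$. Then:
\begin{enumerate}
\item[(1)] there is a set mapping on $\omega_2$ with no uncountable free set;
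\item[(2)] there is $c:\omega_2\times\omega_2\to\omega$ which is unbounded on
$A\times B$ for all uncountable $A,B\subseteq\omega_2$.
\end{enumerate}
{\rm (B)} Assume $2^{\aleph_0}\geq\aleph_2$ and $\square_{\omega_1}$. Then
{\rm (1)} holds.
\end{thm}

Hence under Martin's axiom $(*)$ is equivalent to $\CH$. The same is true if
$\omega_2$ is not Mahlo in $L$, since then $\square_{\omega_1}$ holds
\cite{Je}.

The argument has two stages. Section 2 uses $\MA_{\aleph_1}$ to build a
system of $\aleph_2$ integer-valued functions, any two of which are eventually
different on a prescribed countable set. Section 3 derives (A) from this
system and then proves (B).

\begin{remark}
(1) In (A)(1) we cannot replace $\omega_2$ by $\omega_3$, even if the continuum
is large. Indeed, force $\MA$ by a ccc forcing over a model of GCH. A set
mapping on $\omega_3$ in the extension is covered pointwise by a mapping with
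countable values in the ground model. That mapping has a free set of size
$\aleph_2$, because a mapping on the pairs of $(2^\mu)^+$ with values of size
less than $\mu$ has a free set of size $\mu^+$ (see \cite{EH}, \cite{EHMR}).

\noindent (2) In (A)(2) we cannot replace ``uncountable'' by ``infinite'', by
Todorcevic's theorem quoted above.

\noindent (3) We do not know whether $\neg\CH$ alone refutes $(*)$.
\end{remark}

\subsection{Notation}
We collect the conventions used below.
\begin{itemize}
\item We write $F(\alpha,\beta)$ for $F(\{\alpha,\beta\})$ when
$\alpha<\beta$. Sums, products and powers of ordinals are the ordinal
operations.
\item A \emph{$C$-sequence} is a sequence
$\langle C_\beta:\beta<\omega_2\rangle$ such that $C_0=\emptyset$,
$C_{\beta+1}=\{\beta\}$, and for limit $\beta$ the set $C_\beta$ is a club of
$\beta$ of order type at most $\omega_1$.
\item Given a $C$-sequence and $\gamma\leq\beta$, the \emph{code of the walk}
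from $\beta$ to $\gamma$ (see \cite{To87}, \cite{To07}) is defined by
$\sigma(\beta,\beta)=\emptyset$ and, for $\gamma<\beta$,
\[
\sigma(\gamma,\beta)=\langle\otp(C_\beta\cap\gamma)\rangle^\frown
\sigma(\gamma,\min(C_\beta\setminus\gamma)).
\]
It is a finite sequence of countable ordinals, and together with $\beta$ it
determines $\gamma$. Its length is $\lh\sigma(\gamma,\beta)$.
\item For $\gamma<\beta$, $\tau(\gamma,\beta)$ is the largest entry of
$\sigma(\gamma,\beta)$. For $\nu<\omega_1$ we put
$H_\nu(\beta)=\{\gamma<\beta:\tau(\gamma,\beta)\leq\nu\}$. This set is
countable, since its elements have distinct codes with entries at most $\nu$.
\item For distinct $r,s\in{}^\omega2$, $\Delta(r,s)$ is the least $n$ with
$r(n)\neq s(n)$.
\end{itemize}

\section{Eventually Different Systems}

Throughout this section we fix a $C$-sequence with
$\otp(C_\beta)=\cf(\beta)$ for limit $\beta$. We use Todorcevic's function
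$\rho:[\omega_2]^2\to\omega_1$, defined by $\rho(\beta,\beta)=0$ and
\[
\rho(\gamma,\beta)=\sup\Bigl(\{\otp(C_\beta\cap\gamma),\
\rho(\gamma,\min(C_\beta\setminus\gamma))\}\cup
\{\rho(\xi,\gamma):\xi\in C_\beta\cap\gamma\}\Bigr).
\]
The only result about $\rho$ that we quote is the inequality
\begin{equation}\label{sub}
\rho(\gamma,\beta)\leq\max\{\rho(\gamma,\alpha),\rho(\alpha,\beta)\}
\qquad(\gamma<\alpha<\beta<\omega_2),
\end{equation}
for which see \cite[Section 9.1]{To07}. By induction on $\beta$, the
definition gives $\tau(\gamma,\beta)\leq\rho(\gamma,\beta)$. So for every
$\nu<\omega_1$ the set
\[
G_\nu(\beta)=\{\gamma<\beta:\rho(\gamma,\beta)\leq\nu\}
\]
is contained in $H_\nu(\beta)$, and is therefore countable.

\begin{definition}
Let $\beta<\omega_2$.
\begin{enumerate}
\item[(1)] $E_\beta$ is the club of all $\epsilon<\omega_1$ such that
$\otp(G_\nu(\beta))<\epsilon$ for every $\nu<\epsilon$.
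\item[(2)] For $\gamma<\beta$, $b_\beta(\gamma)$ is the least element of
$E_\beta$ greater than $\rho(\gamma,\beta)$.
\item[(3)] $m_\beta:\beta\to\omega$ is a fixed function which is one-to-one on
each fibre of $b_\beta$ and satisfies
$m_\beta(\gamma)\geq\lh\sigma(\gamma,\beta)$ for all $\gamma<\beta$. It exists
because the fibres of $b_\beta$ are countable.
\item[(4)] For $\alpha<\beta$ we put
\[
R(\alpha,\beta)=G_{\rho(\alpha,\beta)}(\alpha)
=\{\gamma<\alpha:\rho(\gamma,\alpha)\leq\rho(\alpha,\beta)\}.
\]
\end{enumerate}
\end{definition}

\begin{definition}\label{system}
Let $\lambda\leq\omega_2$. A sequence $\langle d_\beta:\beta<\lambda\rangle$ is
an \emph{eventually different system} of length $\lambda$ if:
\begin{enumerate}
\item[(a)] $d_\beta:\beta\to\omega$, and
$d_\beta(\gamma)\geq m_\beta(\gamma)$ for all $\gamma<\beta$;
\item[(b)] for all $\alpha<\beta<\lambda$ the set
$\{\gamma\in R(\alpha,\beta):d_\alpha(\gamma)=d_\beta(\gamma)\}$ is finite.
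\end{enumerate}
\end{definition}

\begin{remark}
Chang's conjecture forbids a system of length $\omega_2$ in which (b) holds
with $\alpha$ in place of $R(\alpha,\beta)$, since such a system would give a
colouring with no infinite monochromatic product. Clause (b) as stated says
little about uncountable sets on which $\rho$ is bounded. Clause (a) takes
care of these sets, and this is what allows the construction to continue past
stages of cofinality $\omega_1$. Separating the bounded from the unbounded case
is familiar from the colourings of triples and quadruples in \cite{To94} and
\cite{TZ}.
\end{remark}

\begin{lemma}\label{exists}
Assume $\MA_{\aleph_1}$. Then there is an eventually different system of
length $\omega_2$.
\end{lemma}

\noindent{\sc Proof.}
We choose $d_\beta$ by induction on $\beta<\omega_2$. Each clause of
Definition \ref{system} concerns at most two indices, so the union of an
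increasing chain of systems is a system. It is therefore enough to extend a
given system $\langle d_\alpha:\alpha<\beta\rangle$, where $\beta<\omega_2$,
by one function.

We use a variant of Baumgartner's forcing for thinning out almost disjoint
families \cite{Ba}. A condition in $Q$ is a pair $(s,u)$, where:
\begin{enumerate}
\item[(1)] $s$ is a finite partial function from $\beta$ to $\omega$, and
$s(\gamma)\geq m_\beta(\gamma)$ for $\gamma\in\dom(s)$;
\item[(2)] $u$ is a finite subset of $\beta$.
\end{enumerate}
A condition $(s',u')$ extends $(s,u)$ if:
\begin{enumerate}
\item[(3)] $s\subseteq s'$ and $u\subseteq u'$;
\item[(4)] $s'(\gamma)\neq d_\alpha(\gamma)$ whenever $\alpha\in u$ and
$\gamma\in R(\alpha,\beta)\cap(\dom(s')\setminus\dom(s))$.
\end{enumerate}
This relation is transitive. The chain condition rests on the next lemma,
which is a theorem of ZFC. Its proof is postponed until we have finished with
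$Q$.

\begin{lemma}\label{key}
Assume:
\begin{enumerate}
\item[(1)] $\langle d_\alpha:\alpha<\lambda\rangle$ is an eventually different
system and $n<\omega$;
\item[(2)] $a_\xi$ $(\xi<\omega_1)$ are pairwise disjoint finite subsets of
$\omega_2$;
\item[(3)] $v_\xi$ $(\xi<\omega_1)$ are pairwise disjoint finite subsets of
$\lambda$.
\end{enumerate}
Then there are $\xi<\eta<\omega_1$ such that $d_\alpha(\gamma)>n$ whenever
$\gamma\in a_\xi$, $\alpha\in v_\eta$ and $\gamma<\alpha$.
\end{lemma}

\medskip
\noindent{\it $Q$ is ccc.}
Let $(s_\xi,u_\xi)$, $\xi<\omega_1$, be conditions. Passing to an uncountable
subsequence, we may assume:
\begin{enumerate}
\item[(i)] the sets $\dom(s_\xi)$ form a $\Delta$-system with root $a$, and
$s_\xi\restriction a$ does not depend on $\xi$;
\item[(ii)] the sets $u_\xi$ form a $\Delta$-system with root $u$;
\item[(iii)] for some $n<\omega$, all values of all the $s_\xi$ are at most
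$n$.
\end{enumerate}
Put $a_\xi=\dom(s_\xi)\setminus a$ and $v_\xi=u_\xi\setminus u$. The sets
$a_\xi$ are pairwise disjoint and each $R(\alpha,\beta)$ is countable. So after
thinning out once more we also have:
\begin{enumerate}
\item[(iv)] $a_\eta\cap R(\alpha,\beta)=\emptyset$ whenever
$\alpha\in u\cup\bigcup_{\xi<\eta}u_\xi$.
\end{enumerate}
Take $\xi<\eta$ as in Lemma \ref{key}, and let
$q=(s_\xi\cup s_\eta,u_\xi\cup u_\eta)$. This is a condition by (i), and it
extends $(s_\xi,u_\xi)$ by (iv). To see that it extends $(s_\eta,u_\eta)$, let
$\alpha\in u_\eta$ and $\gamma\in a_\xi\cap R(\alpha,\beta)$. By (iv) we have
$\alpha\notin u$, so $\alpha\in v_\eta$. Also $\gamma<\alpha$. Hence
$d_\alpha(\gamma)>n\geq s_\xi(\gamma)$, as required.

\medskip
\noindent{\it The function $d_\beta$.}
For $\alpha<\beta$, the conditions $(s,u)$ with $\alpha\in u$ are dense. For
$\gamma<\beta$, the conditions with $\gamma\in\dom(s)$ are dense, since any
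sufficiently large value at $\gamma$ satisfies (1) and (4). By
$\MA_{\aleph_1}$ some filter $\mathcal G$ meets all these sets. Let
$d_\beta=\bigcup\{s:(s,u)\in\mathcal G\text{ for some }u\}$. Clause (a) of
Definition \ref{system} is clear. Given $\alpha<\beta$, choose
$(s,u)\in\mathcal G$ with $\alpha\in u$. By (4), every
$\gamma\in R(\alpha,\beta)$ with $d_\alpha(\gamma)=d_\beta(\gamma)$ lies in the
finite set $\dom(s)$. This gives clause (b). \qed

\medskip
\noindent{\bf Proof of Lemma \ref{key}.}
Call a set $B\subseteq\omega_2$ \emph{$\mu$-bounded}, where $\mu<\omega_1$, if
$\rho(\alpha,\alpha')\leq\mu$ for all $\alpha<\alpha'$ in $B$. Call it
\emph{$\rho$-bounded} if it is $\mu$-bounded for some $\mu<\omega_1$. We need
one claim for each side of this distinction. The order type estimate in the
first is of the kind used in the Milner--Rado paradox \cite{MR}.

\begin{claim}\label{bounded}
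Let $B\subseteq\omega_2$ be a $\mu$-bounded set of order type $\omega_1$, let
$W\subseteq\omega_2$ be countable, and let $n<\omega$. Then for some
$\alpha\in B$ the set
\[
\{\gamma\in W\cap\alpha:m_\alpha(\gamma)\leq n\}
\]
is the union of a finite set and a set of order type at most $(\mu+2)^n$.
\end{claim}

For $\alpha<\omega_2$ and $k<\omega$, let $T_k(\alpha)$ be the set of all
$\gamma\leq\alpha$ such that $\sigma(\gamma,\alpha)$ has length at most $k$
and all its entries are at most $\mu$. We first show, by induction on $k$ for
all $\alpha$ at once, that
\begin{equation}\label{type}
\otp(T_k(\alpha))\leq(\mu+2)^k.
\end{equation}
We have $T_0(\alpha)=\{\alpha\}$. For the induction step, divide
$T_{k+1}(\alpha)\setminus\{\alpha\}$ into pieces according to the first entry
$i=\otp(C_\alpha\cap\gamma)\leq\mu$ of the code. A piece with smaller $i$ lies
entirely below a piece with larger $i$. If the $i$-th piece is not empty, it
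is contained in $T_k(\alpha_i)$, where $\alpha_i$ is the $i$-th element of
$C_\alpha$. Hence
\[
\otp(T_{k+1}(\alpha))\leq(\mu+2)^k\cdot(\mu+1)+1\leq(\mu+2)^{k+1}.
\]

Now $\sup B$ has cofinality $\omega_1$, so there is $\alpha^*\in B$ with
$W\cap\sup B\subseteq\alpha^*$. Choose a countable $\nu\geq\mu$ such that
$\rho(\gamma,\alpha^*)\leq\nu$ for all $\gamma\in W\cap\alpha^*$. Then choose
$\alpha\in B$ with $\alpha>\alpha^*$ and $\otp(B\cap\alpha)>\nu$. We have
$W\cap\alpha=W\cap\alpha^*$, so \eqref{sub} gives
\[
\rho(\gamma,\alpha)\leq\nu\quad\text{for all }\gamma\in W\cap\alpha.
\]
Let $\epsilon$ be the least element of $E_\alpha$ greater than $\mu$. Since
$B\cap\alpha\subseteq G_\mu(\alpha)$,
\[
\epsilon>\otp(G_\mu(\alpha))\geq\otp(B\cap\alpha)>\nu.
\]
Consider $\gamma\in W\cap\alpha$ with $m_\alpha(\gamma)\leq n$. If
$\rho(\gamma,\alpha)\leq\mu$, then $\tau(\gamma,\alpha)\leq\mu$ and
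$\lh\sigma(\gamma,\alpha)\leq n$, so $\gamma\in T_n(\alpha)$. Otherwise
$\mu<\rho(\gamma,\alpha)<\epsilon$, so $b_\alpha(\gamma)=\epsilon$. There are
at most $n+1$ ordinals $\gamma$ of this second kind, because $m_\alpha$ is
one-to-one on $b_\alpha^{-1}\{\epsilon\}$. The claim follows from
\eqref{type}.

\begin{claim}\label{unbounded}
Let $B\subseteq\omega_2$ have order type $\omega_1$ and no uncountable
$\rho$-bounded subset, and let $W\subseteq\omega_2$ be countable. Then there
are $\alpha<\alpha'$ in $B$ with $W\cap\alpha\subseteq R(\alpha,\alpha')$.
\end{claim}

After removing a countable initial segment of $B$, we may assume that
$W\cap\alpha$ is the same set $W'$ for all $\alpha\in B$. Put
\[
w(\alpha)=\sup\{\rho(\gamma,\alpha):\gamma\in W'\}<\omega_1.
\]
It suffices to find $\alpha<\alpha'$ in $B$ with
$w(\alpha)\leq\rho(\alpha,\alpha')$. If $w$ is bounded on $B$, such a pair
exists because $B$ is not $\rho$-bounded. If not, let $\alpha=\min B$ and
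choose $\alpha'\in B$ with $w(\alpha')>w(\alpha)$. By \eqref{sub},
$w(\alpha')\leq\max\{w(\alpha),\rho(\alpha,\alpha')\}$. Therefore
$\rho(\alpha,\alpha')\geq w(\alpha')>w(\alpha)$, and the claim is proved.

\medskip
Suppose now that the lemma fails. That is, for all $\xi<\eta$ there are
$\gamma\in a_\xi$ and $\alpha\in v_\eta$ with $\gamma<\alpha$ and
$d_\alpha(\gamma)\leq n$. This remains true for every uncountable subsequence.
Every one-to-one $\omega_1$-sequence of ordinals has an uncountable increasing
subsequence. So, after finitely many thinnings, we may assume:
\begin{enumerate}
\item[(a)] $a_\xi=\{\gamma^i_\xi:i<k\}$ and $v_\xi=\{\alpha^j_\xi:j<l\}$,
where $k$ and $l$ do not depend on $\xi$;
\item[(b)] for all $i<k$ and $j<l$, the maps $\xi\mapsto\gamma^i_\xi$ and
$\xi\mapsto\alpha^j_\xi$ are strictly increasing;
\item[(c)] for each $j<l$, the set $B_j=\{\alpha^j_\xi:\xi<\omega_1\}$ either
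is $\rho$-bounded or has no uncountable $\rho$-bounded subset.
\end{enumerate}
Fix $\mu<\omega_1$ such that every $\rho$-bounded $B_j$ is $\mu$-bounded. Fix
a countable ordinal $\theta>(\mu+2)^n$ of the form $\omega^\zeta$ with
$\zeta\geq1$. The union of two sets of ordinals of order type less than
$\theta$ again has order type less than $\theta$. Hence there is an ultrafilter
$\mathcal U$ on $\theta$ all of whose members have order type $\theta$.

For each $\eta\in[\theta,\omega_1)$ there are $i<k$, $j<l$ and $t\leq n$ such
that
\[
\{\xi<\theta:\gamma^i_\xi<\alpha^j_\eta\text{ and }
d_{\alpha^j_\eta}(\gamma^i_\xi)=t\}\in\mathcal U,
\]
because these finitely many sets cover $\theta$. One triple $(i,j,t)$ works for
all $\eta$ in an uncountable set $I$. Put
\[
W=\{\gamma^i_\xi:\xi<\theta\},\qquad B=\{\alpha^j_\eta:\eta\in I\},
\]
and for $\alpha\in B$ let
$W_\alpha=\{\gamma\in W\cap\alpha:d_\alpha(\gamma)=t\}$. By (b), $B$ has order
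type $\omega_1$. By (b) and the choice of $\mathcal U$,
\begin{equation}\label{large}
\otp(W_\alpha\cap W_{\alpha'})=\theta\quad\text{for all }\alpha,\alpha'\in B.
\end{equation}

\smallskip
\noindent{\it Case 1.} $B_j$ is $\rho$-bounded.
Let $\alpha\in B$ be given by Claim \ref{bounded}. For $\gamma\in W_\alpha$ we
have $m_\alpha(\gamma)\leq d_\alpha(\gamma)\leq n$, by Definition
\ref{system}(a). So $\otp(W_\alpha)<\theta$, contrary to \eqref{large}.

\smallskip
\noindent{\it Case 2.} $B_j$ has no uncountable $\rho$-bounded subset.
Let $\alpha<\alpha'$ in $B$ be given by Claim \ref{unbounded}. By
\eqref{large}, $W_\alpha\cap W_{\alpha'}$ is an infinite subset of
$R(\alpha,\alpha')$, and $d_\alpha$ and $d_{\alpha'}$ agree on it. This
contradicts Definition \ref{system}(b). \qed

\section{Proof of the Theorem}

Assume first $\MA_{\aleph_1}$. We keep the notation of Section 2 and fix an
eventually different system $\langle d_\beta:\beta<\omega_2\rangle$, given by
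Lemma \ref{exists}.

\medskip
\noindent{\it Proof of {\rm (A)(1)}.}
For $\alpha<\beta<\omega_2$ let
\[
F(\alpha,\beta)=\{\gamma\in R(\alpha,\beta):
d_\alpha(\gamma)=d_\beta(\gamma)\}.
\]
This is a finite subset of $\alpha$, so $F$ is a set mapping on $\omega_2$.

Suppose that $X_0$ is an uncountable free set. Given $X_n$, let
$\gamma_n=\min X_n$, and choose an uncountable
$X_{n+1}\subseteq X_n\setminus\{\gamma_n\}$ on which the map
$\beta\mapsto d_\beta(\gamma_n)$ is constant. Then
$\gamma_n<\gamma_{n+1}<\gamma_{n+2}$, and the last two ordinals belong to
$X_{n+1}$. Hence $d_{\gamma_{n+1}}(\gamma_n)=d_{\gamma_{n+2}}(\gamma_n)$. As
$X_0$ is free, $\gamma_n\notin F(\gamma_{n+1},\gamma_{n+2})$. It follows that
$\gamma_n\notin R(\gamma_{n+1},\gamma_{n+2})$, that is,
\[
\rho(\gamma_n,\gamma_{n+1})>\rho(\gamma_{n+1},\gamma_{n+2}).
\]
This holds for every $n<\omega$, which is impossible. \qed

\medskip
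\noindent{\it Proof of {\rm (A)(2)}.}
Put $c(\gamma,\alpha)=c(\alpha,\gamma)=d_\alpha(\gamma)$ for $\gamma<\alpha$,
and $c(\alpha,\alpha)=0$. Let $A,B\subseteq\omega_2$ be uncountable and let
$n<\omega$. We may assume that both sets have order type $\omega_1$ and, by
symmetry, that $\sup A\leq\sup B$. Enumerate $A$ increasingly as
$\langle\gamma_\xi:\xi<\omega_1\rangle$. Choose an increasing sequence
$\langle\alpha_\xi:\xi<\omega_1\rangle$ in $B$ with $\alpha_\xi>\gamma_\xi$.
Apply Lemma \ref{key} to $a_\xi=\{\gamma_\xi\}$ and $v_\xi=\{\alpha_\xi\}$. We
obtain $\xi<\eta$, and since $\gamma_\xi<\alpha_\eta$ we have
$c(\gamma_\xi,\alpha_\eta)=d_{\alpha_\eta}(\gamma_\xi)>n$. \qed

\medskip
\noindent{\it Proof of {\rm (B)}.}
We now discard the objects of Section 2. By $\square_{\omega_1}$ there is a
$C$-sequence such that $C_\delta=C_\beta\cap\delta$ whenever $\delta<\beta$ is
a limit point of $C_\beta$. Let $\sigma$, $\tau$ and $H_\nu$ be computed from
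this sequence. Fix distinct reals $r_\alpha\in{}^\omega2$ for
$\alpha<\omega_2$, and one-to-one maps $e^\beta_\nu:H_\nu(\beta)\to\omega$ for
$\beta<\omega_2$ and $\nu<\omega_1$. Put
\[
K(\beta,\nu,n)=\{\gamma\in H_\nu(\beta):e^\beta_\nu(\gamma)\leq n\}.
\]
As in Todorcevic's square-bracket operation \cite{To87}, we let the splitting
level of two reals select a finite part of a countable set. For
$\alpha<\beta$, with $\nu=\tau(\alpha,\beta)$ and
$n=\Delta(r_\alpha,r_\beta)$, define
\[
F(\alpha,\beta)=\bigl(K(\alpha,\nu,n)\cup K(\beta,\nu,n)\bigr)
\setminus\{\alpha\}.
\]
Then $F$ is a set mapping on $\omega_2$.

Let $X\subseteq\omega_2$ have order type $\omega_1$. We show that $X$ is not
free. Put $\lambda=\sup X$, so that $\lambda<\omega_2$ and
$\otp(C_\lambda)=\omega_1$. For $\gamma<\lambda$ put
$h(\gamma)=\tau(\gamma,\lambda)$. The fibres of $h$ are countable.

\begin{claim}\label{coherent}
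Let $\delta<\lambda$ be a limit point of $C_\lambda$, and let
$\delta\leq\beta<\omega_2$. Then there are $\delta'<\delta$ and
$\zeta<\omega_1$ such that
\[
\tau(\gamma,\beta)=\max\{\zeta,h(\gamma)\}
\quad\text{whenever }\delta'<\gamma<\delta.
\]
\end{claim}

We argue by induction on $\beta\geq\delta$. Suppose first that
$C_\beta\cap\delta$ is unbounded in $\delta$, which includes the case
$\beta=\delta$. Then $C_\beta\cap\delta=C_\delta=C_\lambda\cap\delta$. So
$\sigma(\gamma,\beta)=\sigma(\gamma,\lambda)$ for all $\gamma<\delta$, and
$\zeta=0$ works. Otherwise $\beta>\delta$, and
$\beta'=\min(C_\beta\setminus\delta)$ lies in $[\delta,\beta)$. For
$\sup(C_\beta\cap\delta)<\gamma<\delta$ we have
\[
\sigma(\gamma,\beta)=\langle\otp(C_\beta\cap\delta)\rangle^\frown
\sigma(\gamma,\beta'),
\]
and the claim follows from the induction hypothesis for $\beta'$.

\medskip
For each limit point $\delta<\lambda$ of $C_\lambda$, choose an element of
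$X\setminus\delta$ and apply Claim \ref{coherent} to it, taking
$\delta'\in C_\lambda$. By the pressing down lemma, applied to the increasing
enumeration of $C_\lambda$, the same $\delta'$ is obtained for unboundedly many
$\delta<\lambda$. Choose an increasing $\omega_1$-sequence of such $\delta$,
each one above the elements of $X$ attached to the earlier ones. We get an
increasing sequence $\langle\beta_i:i<\omega_1\rangle$ in $X$, lying above
$\delta'$, and countable ordinals $\zeta_i$ such that
\[
\tau(\beta_i,\beta_j)=\max\{\zeta_j,h(\beta_i)\}
\quad\text{for all }i<j<\omega_1.
\]
Since $h$ has countable fibres, we may assume that $h(\beta_i)$ increases
with $i$. If some value $\zeta_j$ occurs uncountably often, we thin out so that
Case 1 below holds. Otherwise the $\zeta_j$ are unbounded on every uncountable
set of indices, and a recursive choice of indices gives Case 2.

\smallskip
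\noindent{\it Case 1.} $\zeta_j=\zeta$ for all $j$.
Then $\tau(\beta_i,\beta_j)=\nu_i$ for $i<j$, where
$\nu_i=\max\{\zeta,h(\beta_i)\}$ is non-decreasing in $i$. Choose $i>0$ such
that every neighbourhood of $r_{\beta_i}$ contains $r_{\beta_j}$ for
uncountably many $j$. All but countably many $i$ have this property. Since
$\tau(\beta_0,\beta_i)=\nu_0\leq\nu_i$, we have
$\beta_0\in H_{\nu_i}(\beta_i)$. Choose $j>i$ with
\[
\Delta(r_{\beta_i},r_{\beta_j})\geq e^{\beta_i}_{\nu_i}(\beta_0).
\]
Then $\beta_0\in F(\beta_i,\beta_j)$.

\smallskip
\noindent{\it Case 2.} $\zeta_j\geq h(\beta_i)$ for all $i<j$.
Then $\tau(\beta_i,\beta_j)=\zeta_j$ for $i<j$. By separability there is a
countable $j>1$ such that $\{r_{\beta_i}:0<i<j\}$ is dense in
$\{r_{\beta_i}:0<i<\omega_1\}$. We have $\beta_0\in H_{\zeta_j}(\beta_j)$.
Choose $i$ with $0<i<j$ and
\[
\Delta(r_{\beta_i},r_{\beta_j})\geq e^{\beta_j}_{\zeta_j}(\beta_0).
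\]
Again $\beta_0\in F(\beta_i,\beta_j)$.

\smallskip
In both cases $X$ is not free. Every uncountable subset of $\omega_2$ contains
a set of order type $\omega_1$, so $F$ has no uncountable free set. \qed

\end{document}
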